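\documentclass[preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newdefinition{defi}{Definition}
\newdefinition{asum}{Assumption}
\newdefinition{rem}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bt}{\mathrm{bot}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\tL}{\mathrm{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{frontmatter}
\title{Slowly varying waveguides at locally resonant frequencies: a short proof and a corrected error estimate}
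\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
This article revisits the theorem of Bonnetier, Niclas, Seppecher and Vial on the Helmholtz problem in a waveguide whose width increases with slope $\cO(\eta)$ through a cut-off. That theorem asserts that the problem is well posed, and that an explicit modal sum approximates the solution with error $\cO(\eta)$. We give a short proof of the first assertion at full strength. The second is false as stated, even for a fixed smooth shape. We prove a corrected estimate, which gives the announced $\cO(\eta)$ when the resonant point is regular and far from the sources, and we show by examples that none of the corrections can be dropped. Both proofs rest on one change of variables, which decouples all the modes up to $\cO(\eta^2)$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

We consider time harmonic waves of frequency $k>0$ in the planar waveguide
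\[
\wt\Omega=\{(x,y)\in\R^2\ |\ 0<y<h(x)\}.
\]
An interior source $\wt f$ and a boundary source $\wt b$ generate an outgoing field $\wt u$ such that
\begin{equation}\label{helm}
\Delta\wt u+k^2\wt u=-\wt f\ \text{ in }\wt\Omega,\qquad \partial_\nu\wt u=\wt b\ \text{ on }\partial\wt\Omega .
\end{equation}
The width varies slowly: $|h'|<\eta$ and $|h''|<\eta^2$, with $\eta$ small. The frequency is locally resonant: $kh(x^\star)=N\pi$ for some integer $N$ and some point $x^\star$, at which the mode $N$ turns from evanescent to propagative.

\subsection{Scientific context}

For an increasing width, Bonnetier, Niclas, Seppecher and Vial \cite[Theorem 1]{BNSV} make two assertions, with constants that are uniform over a class of profiles:
\begin{itemize}
\item[(A)] the problem has a unique solution when $\eta$ is small;
\item[(B)] on a fixed section of the waveguide, this solution is within $\cO(\eta)$ in $\tH^1$ of an explicit sum of exponential and Airy modes.
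\end{itemize}
Their argument approximates three kinds of modal Green functions with Olver's error bounds \cite{O1,O2}, sums these into $\tH^2$ estimates, and treats the coupling of the modes by a Born series. The Airy description of the field underlies the inversion methods of \cite{NS1,NS2}. We know of no other proof of the theorem.

Two steps in \cite{BNSV} are not uniform in $\eta$. The Born series is summed on a fixed section, whereas the modes are coupled over a length of order $1/\eta$. Moreover, Lemma 3 of \cite{BNSV} bounds by a constant an amplitude which is of order $h'(x^\star)^{-1/6}$ at $x^\star$.

We prove (A) exactly as stated, and even without assuming $h'(x^\star)\neq0$. \emph{We do not prove} (B) \emph{as stated, because it is false} (Theorem \ref{th2}). Theorem \ref{th1} replaces it by an estimate for the same approximation, the same sources and the same norms, with three changes. The constants depend on a lower bound for $h'(x^\star)/\eta$. The error is amplified when $x^\star$ is close to the sources. The rate $\eta$ needs a third derivative of $h$ near $x^\star$, and is $\eta^{2/3}$ otherwise.

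The proof uses neither Olver's theorems nor any lemma of \cite{BNSV}, and no exact Green function is computed. Apart from basic functional analysis, we only quote $\tH^2$ regularity for the Neumann problem and the asymptotics of the Airy functions.

Several ideas are borrowed. Curved cross-sections that meet the wall at a right angle are classical in the theory of horns, see \cite{He}. The multiplier $\partial_x$ for monotone waveguides goes back to Rellich \cite{Re}, see also \cite{CD}; both works concern Dirichlet conditions. Its combination with an exponential weight is a standard Carleman argument, see for instance \cite{Da}. The variable $\xi$ below is Langer's \cite{La}, the comparison by variation of constants is in the spirit of \cite{O1,O2}, and we handle a rough potential by a quasi-derivative as in \cite{SS}.

\subsection{Outline of the paper}

Section 2 introduces the modes and the weak form of the problem. In section 3, we state and prove Theorem \ref{th1}. Section 4 contains the counterexamples, which are not needed for the proof.

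\subsection{Notations}

Let $\Omega=\R\times(0,1)$. For an interval $J$ we set $\Omega_J=J\times(0,1)$, and $\Omega_r=\Omega_{(-r,r)}$. The norm of $\tH^1(\Omega_J)$ is $\|\cdot\|_J$ and the dual norm is $\|\cdot\|_J^*$. A function is in $\tH^s_\loc$ if it is in $\tH^s(\Omega_r)$ for every $r$. Test functions are the elements of $\tH^1(\Omega)$ that vanish for large $|x|$. The indices $x$, $y$, $t$ denote partial derivatives.

The positive constants $c$, $C$, and those implied by $\cO$, by $\asymp$ (two-sided bounds) and by the words ``$\eta$ small'', depend only on the parameters listed in the part of Theorem \ref{th1} being proved.

The Airy functions $\Ai$, $\Bi$ solve $w''=zw$ and satisfy $\Ai\Bi'-\Ai'\Bi=1/\pi$. We set $\mathcal W_-=\sqrt\pi\Ai$, $\mathcal W_+=\sqrt\pi(\Bi+i\Ai)$ and $e(z)=\exp(\frac23\max(z,0)^{3/2})$. By \cite[\S10.4]{AS}, for real $z$,
\begin{equation}\label{airy1}
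(1+|z|)^{1/4}|\mathcal W_\pm(z)|+(1+|z|)^{-1/4}|\mathcal W_\pm'(z)|\le C\,e(z)^{\pm1},
\end{equation}
and as $z\to+\infty$,
\begin{equation}\label{airy2}
|\mathcal W_+(-z)|\sim z^{-1/4},\qquad \mathcal W_+'(-z)\sim-iz^{1/2}\,\mathcal W_+(-z).
\end{equation}

\section{Modal decomposition and weak formulation in a varying waveguide}

As in \cite{BNSV}, we transport \eqref{helm} to $\Omega$ by $\psi(x,y)=(x,h(x)y)$, and we set
\[
u=\wt u\circ\psi,\quad f=\wt f\circ\psi,\quad b_\tp=\wt b_\tp\sqrt{1+h'^2}/h,\quad b_\bt=\wt b_\bt/h .
\]
We write $g=(f,b_\bt,b_\tp)$ and
\begin{gather*}
\|g\|=\|f\|_{\tL^2(\Omega)}+\|(b_\bt,b_\tp)\|_{(\tH^{1/2}(\R))^2},\\
\langle g,z\rangle(x)=\int_0^1(fz)(x,y)\dd y+b_\tp(x)z(x,1)+b_\bt(x)z(x,0).
\end{gather*}

\begin{defi}
Let $\ph_0=1$ and $\ph_n(y)=\sqrt2\cos(n\pi y)$ for $n\ge1$. The modes of $u$ and $g$ are $u_n(x)=\int_0^1u(x,y)\ph_n(y)\dd y$ and $g_n=\langle g,\ph_n\rangle$.
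\end{defi}

\begin{defi}
The local wavenumber $k_n$ is the square root of $k^2-n^2\pi^2/h^2$ with nonnegative real and imaginary parts. The mode $n$ is locally resonant if $k_n$ vanishes at some point $x^\star$. This resonant point is simple if $h'(x^\star)\ne0$.
\end{defi}

\begin{defi}
The mode $u_n$ is outgoing if $u_n'\mp ik_nu_n\to0$ as $x\to\pm\infty$. The field $u$ is outgoing if all its modes are.
\end{defi}

With $a=h'/h$, the bilinear form $\int_{\wt\Omega}(\nabla\wt u\cdot\nabla\wt z-k^2\wt u\wt z)$ becomes
\[
B(u,z)=\int_\Omega\Big[(u_x-ayu_y)(z_x-ayz_y)+h^{-2}u_yz_y-k^2uz\Big]h\dd x\dd y .
\]
The transported problem is therefore to find an outgoing $u\in\tH^1_\loc$ such that
\begin{equation}\label{H}
B(u,z)=\int_\R h\,\langle g,z\rangle\dd x\quad\text{for all test functions }z.\tag{$\mathcal H$}
\end{equation}

\section{The source problem in a waveguide with increasing width}

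The following hypotheses are those of \cite[Theorem 1]{BNSV}, except that we require neither strict monotonicity nor a simple resonant point.

\begin{asum}\label{as}
The profile $h\in\mathcal C^2(\R)$ is nondecreasing, from $h_{\min}>0$ to $h_{\max}$, and
\[
|h'|<\eta,\qquad|h''|<\eta^2,\qquad\supp h'\subset I:=(-R/\eta,R/\eta).
\]
The number $\delta=\min_{n,\pm}|k_n(\pm\infty)|$ is positive, and exactly one mode $N$ is locally resonant. The sources satisfy $\|g\|<\infty$ and vanish for $|x|\ge r$.
\end{asum}

The interval $[kh_{\min}/\pi,kh_{\max}/\pi]$ contains only one integer, so $k$ and $N$ are bounded in terms of $h_{\min}$ and $h_{\max}$. We also have
\begin{equation}\label{gap}
k_n\ge\delta\ \text{ if }n<N,\qquad -k_n^2\ge\max\big(\delta^2,c(1+n^2)\big)\ \text{ if }n>N .
\end{equation}

We shall use two standard facts. First, for $\eta\le1$ the form $B$ is uniformly elliptic with uniformly Lipschitz coefficients. By the regularity theorem for the Neumann problem \cite[Theorem 4.18]{ML}, every solution of \eqref{H} belongs to $\tH^2_\loc$, and
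\begin{equation}\label{reg}
\|u\|_{\tH^2(\Omega_{r+1})}\le C\big(\|u\|_{\tH^1(\Omega_{r+2})}+\|g\|\big).
\end{equation}

Second, suppose that $h'$ and the sources vanish for $|x|\ge X$. A solution is then outgoing if and only if
\begin{equation}\label{tail}
u_n(x)=u_n(\pm X)e^{ik_n(|x|-X)}\quad\text{for }\pm x\ge X\text{ and all }n.
\end{equation}
The trace theorem bounds $\sum_n(1+n)|u_n(\pm X)|^2$ by a multiple of $\|u\|^2_{\tH^1(\Omega_X)}$. Hence the evanescent part of \eqref{tail} is in $\tH^1$, even after multiplication by $e^{\delta|x|/2}$. Moreover, \eqref{H} is equivalent to the variational problem on $\tH^1(\Omega_X)$ with the bounded symmetric form
\begin{equation}\label{BX}
B_X(u,z)=B|_{\Omega_X}(u,z)-i\sum_{n,\pm}(hk_nu_nz_n)(\pm X).
\end{equation}

\subsection{Sketch of proof}

We compare \eqref{H} with the decoupled problem, which is to find an outgoing $v$ such that, for all test functions $Z$,
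\begin{equation}\label{H0}
B_0(v,Z):=\sum_{n\in\N}\int_\R(v_n'Z_n'-k_n^2v_nZ_n)=L_0(Z):=\int_\R\langle g,Z\rangle.\tag{$\mathcal H'$}
\end{equation}
The coupling terms in $B$ have size $\eta$ and act over a length $1/\eta$, so they are not a small perturbation. We bend the cross-sections into parabolas that are almost orthogonal to the wall. This reduces the coupling to $\cO(\eta^2)$.

For uniqueness, an energy identity with the weight $e^{\lambda\eta x}$ inverts $B_0$ on $\Omega_I$ at the cost $C/(\lambda\eta^2)$. This absorbs the coupling when $\lambda$ is large. For the error estimate, variation of constants inverts $B_0$ on $\Omega_I$ at the cost $C/\eta$. The coupling then has a relative effect $\cO(\eta)$.

\subsection{Main result}

Suppose that the resonant point $x^\star$ is simple, and let
\[
\xi(x)=\operatorname{sign}(x^\star-x)\Big|\frac32\int_{x^\star}^xk_N\Big|^{2/3},\qquad \rho_N=\frac{|\xi|^{1/4}}{|k_N|^{1/2}},\qquad\rho_n=\frac1{|k_n|^{1/2}}\ \ (n\ne N).
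\]
The approximation of \cite{BNSV} is
\[
u^\app(x,y)=\sum_{n\in\N}\ph_n(y)\int_\R G_n^\app(x,s)g_n(s)\dd s,
\]
where $G_n^\app$ is symmetric and, for $x\le s$,
\[
G_n^\app(x,s)=\rho_n(x)\rho_n(s)\times\begin{cases}
\frac i2\exp\big(i\int_x^sk_n\big)&\text{if }n<N,\\[2pt]
\mathcal W_-(\xi(x))\,\mathcal W_+(\xi(s))&\text{if }n=N,\\[2pt]
\frac12\exp\big(-\int_x^s|k_n|\big)&\text{if }n>N.
\end{cases}
\]
(We take the determination of the roots in \cite{BNSV} for which $\partial_xG_N^\app$ jumps by $-1$ at $x=s$.) The size of the resonant mode is measured by
\[
\ell(x)=1+\big(\eta^{2/3}+\eta|x-x^\star|\big)^{-1/2}.
\]

\begin{theorem}\label{th1}
Let Assumption \ref{as} hold.

\textup{(i)} There is $\eta_0>0$, depending only on $h_{\min}$, $h_{\max}$, $\delta$ and $R$, such that \eqref{H} has a unique solution $u\in\tH^2_\loc$ whenever $\eta<\eta_0$.

\textup{(ii)} Suppose that $x^\star$ is simple, and let $\theta\in(0,1]$ satisfy $h'(x^\star)\ge\theta\eta$. Set $\eps=\eta$ if
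\begin{equation}\label{C3}
h\text{ is }\mathcal C^3\text{ and }|h'''|\le\eta^3/\theta\quad\text{on }\{|x-x^\star|\le\theta/\eta\},
\end{equation}
and $\eps=\eta^{2/3}$ otherwise. There are $\eta_1,C>0$, depending only on $h_{\min}$, $h_{\max}$, $\delta$, $r$, $R$ and $\theta$, such that for $\eta<\eta_1$ the problem \eqref{H0} has a unique solution $v$, and
\begin{align}
\|u-v\|_{\tH^1(\Omega_r)}&\le C\eta\,\ell(0)\,\|g\|,\label{est1}\\
\|u-u^\app\|_{\tH^1(\Omega_r)}&\le C\eps\,\ell(0)\,\|g\|.\label{est2}
\end{align}
In particular, if \eqref{C3} holds and $|x^\star|\ge\theta/\eta$, then
\begin{equation}\label{claim}
\|u-u^\app\|_{\tH^1(\Omega_r)}\le C\eta\,\|g\|.
\end{equation}
\end{theorem}

\begin{rem}
Assertion (B) is \eqref{claim} for every simple resonant point, with constants independent of $\theta$. Part (ii) gives \eqref{claim} for every fixed shape $h(x)=\mathsf h(\eta x)$ whose resonant point is simple and nonzero, provided that $\mathsf h$ is $\mathcal C^3$ near that point.
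\end{rem}

\begin{rem}
The differentials of $\psi$ and $\psi^{-1}$ are uniformly bounded, so the same statements hold for $\wt u$ and $u^\app\circ\psi^{-1}$ in $\wt\Omega$.
\end{rem}

\subsection{Decoupling of the modes}

Let
\[
p=\tfrac12hh',\qquad S(x,y)=(x+p(x)y^2,\,y),\qquad\mu=\sqrt{h(0)/h}.
\]
We have $p=\cO(\eta)$, $p'=\cO(\eta^2)$ and $\supp p\subset I$. For $\eta$ small, $S$ is thus a $\mathcal C^1$ diffeomorphism of $\overline\Omega$, which preserves $\Omega_I$ and is the identity elsewhere. We define a new unknown $U$ and a new test function $Z$ by
\[
u=(\mu U)\circ S,\qquad z=(\mu Z)\circ S .
\]
On each side of $\Omega_I$, $U$ is a constant multiple of $u$. So $U$ is outgoing if and only if $u$ is.

\begin{lem}\label{dec}
We have $B(u,z)/h(0)=B_0(U,Z)+E(U,Z)$, where the bilinear form $E$ satisfies
\[
|E(U,Z)|\le C\eta^2\int_{\Omega_I}(|U|+|\nabla U|)(|Z|+|\nabla Z|).
\]
\end{lem}

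\begin{proof}
Write $t=x+p(x)y^2$ and $w=\mu U$, so that $u(x,y)=w(t,y)$. With $h$ and $p$ evaluated at $x$, the chain rule gives
\[
\begin{pmatrix}u_x-ayu_y\\u_y/h\end{pmatrix}
=M\begin{pmatrix}w_t\\w_y/h\end{pmatrix},\qquad
M=\begin{pmatrix}1+(p'-h'^2)y^2&-h'y\\h'y&1\end{pmatrix}.
\]
The part of $M$ of order $\eta$ is antisymmetric, so $M^TM=\mathrm{Id}+\cO(\eta^2)$. Also $h(x)=h(t)+\cO(\eta^2)$ and $\partial_xt=1+\cO(\eta^2)$. All these errors vanish outside $\Omega_I$. Since $h\mu^2=h(0)$ and $\mu'=-a\mu/2$, it follows that, up to an error of the stated size, $B(u,z)/h(0)$ equals
\[
\int_\Omega\Big[\big(U_t-\tfrac a2U\big)\big(Z_t-\tfrac a2Z\big)+h^{-2}U_yZ_y-k^2UZ\Big]\dd t\dd y,
\]
where $a$ and $h$ are now evaluated at $t$. Integrating $-\frac a2(UZ)_t$ by parts turns this into $B_0(U,Z)+\int_{\Omega_I}(\frac{a'}2+\frac{a^2}4)UZ$. The last coefficient is $\cO(\eta^2)$.
\end{proof}

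From now on, the first variable of $U$ and $Z$ is again called $x$.

\subsection{Proof of Theorem \ref{th1} (i)}

The boundary terms in $B_X(u,\bar u)$ have nonnegative real part, so $B_X$ is coercive up to a compact term. By the Fredholm alternative, it is enough to prove that $g=0$ implies $u=0$.

Let $g=0$ and $X=R/\eta$. The identity $\operatorname{Im}B_X(u,\bar u)=0$ shows that $u_n(\pm X)=0$ whenever $k_n(\pm X)$ is real. Thus only evanescent modes remain in \eqref{tail}, and $U_n(X)=0$ for $n\le N$.

Let $\tau=\lambda\eta\le\delta/2$, where $\lambda\ge1$ will be chosen below. The constants do not depend on $\lambda$. The function $W=e^{\tau x}U$ belongs to $\tH^1(\Omega)$. Lemma \ref{dec}, with the test function $e^{\tau x}Z$, gives
\begin{equation}\label{conj}
\sum_n\int_\R\big[(W_n'-\tau W_n)(Z_n'+\tau Z_n)-k_n^2W_nZ_n\big]=F(Z),
\end{equation}
where $\|F\|:=\|F\|_\R^*\le C\eta^2\|W\|_I$. By density this holds for all $Z\in\tH^1(\Omega)$.

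\emph{The modes $n>N$.} Let $W^>=\sum_{n>N}W_n\ph_n$. Take $Z=\overline{W^>}$ and the real part of \eqref{conj}. By \eqref{gap} and $\tau\le\delta/2$, we get $\|W^>\|_\R\le C\|F\|$.

\emph{The modes $n\le N$.} With $q=k_n^2+\tau^2$, equation \eqref{conj} reads
\[
-W_n''+2\tau W_n'-qW_n=F_n,\qquad\|F_n\|_{\tH^{-1}(\R)}\le C\|F\|.
\]
To obtain a right-hand side in $\tL^2$, we subtract $w_0=(1-\partial_x^2)^{-1}F_n$, which satisfies $\|w_0\|_{\tH^1}\le C\|F\|$. The function $w=W_n-w_0$ solves
\[
-w''+2\tau w'-qw=j:=(1+q)w_0-2\tau w_0',\qquad\|j\|_{\tL^2}\le C\|F\|,
\]
so $w\in\tH^2(\R)$. Multiply by $\bar w'$, integrate and take the real part:
\[
2\tau\int_\R|w'|^2+\frac12\int_\R q'|w|^2=\operatorname{Re}\int_\R j\bar w'.
\]
Since $h$ is nondecreasing, $q'\ge0$. Hence $w'$, and with it $W_n'$, has $\tL^2$ norm at most $C\|F\|/\tau$. As $W_n(X)=0$, Poincar\'e's inequality on $I$ gives $\|W_n\|_{\tH^1(I)}\le C\|F\|/(\eta\tau)$.

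Adding these bounds, we find
\[
\|W\|_I\le\frac{C}{\eta\tau}\|F\|\le\frac{C_1}\lambda\|W\|_I .
\]
We choose $\lambda=1+C_1$, and then $\eta_0\le\delta/(2\lambda)$. It follows that $u=0$ in $\Omega_I$, and in all of $\Omega$ by \eqref{tail}.\qed

\subsection{The decoupled problem and its approximation}

We now work under the hypotheses of part (ii), with $\eta$ small. The point is that $G_n^\app$ is the exact Green function of a nearby equation.

Let $\ell_N=\ell$, and $\ell_n=1$ for $n<N$. For functions $Y$, $V$ with values in $\mathbb C^2$, we set
\[
|Y|_x=\big(\ell_n^{-1/2}|Y_1|+\ell_n^{1/2}|Y_2|\big)(x),\qquad[Y,V]=Y_2V_1-Y_1V_2,
\]
so that $|[Y,V](x)|\le|Y|_x|V|_x$.

\begin{lem}\label{model}
Let $n\le N$. There are functions $\beta$, $\zeta$ with
\begin{equation}\label{small}
|\beta|\le C\eta,\qquad\int_\R(|\beta|+\ell_n|\zeta|)\le C\eps,
\end{equation}
and two solutions $Y_\pm=(y_\pm,\,y_\pm'-\beta y_\pm)$ of the system
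\[
Y'=(A+P)Y,\qquad A=\begin{pmatrix}0&1\\-k_n^2&0\end{pmatrix},\quad P=\begin{pmatrix}\beta&0\\\zeta&-\beta\end{pmatrix},
\]
with the following properties:
\begin{itemize}
\item[\textup{(a)}] $[Y_-,Y_+]=1$, and $G_n^\app(x,s)=y_-(x)y_+(s)$ for $x\le s$;
\item[\textup{(b)}] $(Y_\pm)_2\mp ik_n(Y_\pm)_1\to0$ as $x\to\pm\infty$;
\item[\textup{(c)}] $|Y_-|_x|Y_+|_s\le C$ for $x\le s$.
\end{itemize}
\end{lem}

\begin{proof}
For $n<N$, take $y_\pm=(i/2)^{1/2}\rho_n\exp(\pm i\int_0^xk_n)$, $\beta=0$ and $\zeta=\rho_n''/\rho_n$. Then $\zeta$ is $\cO(\eta^2)$ and vanishes outside $I$. The other properties follow by differentiation.

Let $n=N$. We write $\rho=\rho_N$, $\gamma=\rho'/\rho$, $\sigma=\eta(x-x^\star)$ and $Q(\sigma)=k_N^2(x)$. We first show that $\rho$ is $\mathcal C^1$, and that
\begin{equation}\label{rho}
\frac{\rho^2}{(1+|\xi|)^{1/2}}\asymp\ell,\qquad|\gamma|\le\frac{C\eta}{1+|\sigma|},\qquad|\gamma'|\le\frac{C\eta^2}{|\sigma|(1+|\sigma|)}\ \ (\sigma\neq0).
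\end{equation}
Under \eqref{C3}, we also show that $\rho$ is $\mathcal C^2$ and $|\gamma'|\le C\eta^2/(1+\sigma^2)$.

For $|\sigma|\le2R$, let
\[
m(\sigma)=\frac{Q(\sigma)}\sigma=\int_0^1Q'(s\sigma)\dd s,\qquad m_1(\sigma)=\frac32\int_0^1\sqrt{s\,m(s\sigma)}\dd s .
\]
Then
\[
\xi=-\eta^{-2/3}\sigma\,m_1^{2/3},\qquad\rho=\eta^{-1/6}m^{-1/4}m_1^{1/6}.
\]
The function $Q$ is nondecreasing, $Q'(0)\ge c$ and $|Q'|+|Q''|\le C$. Hence $m\asymp1$, $m$ is $\mathcal C^1$, $|m'|\le C$ and $|\sigma m''|=|Q''-2m'|\le C$. Under \eqref{C3}, $m$ is $\mathcal C^2$ and $|m''|\le C$. By differentiation under the integral, $m_1$ has the same properties. This proves the claims for $|\sigma|\le2R$.

On each half-line of $\{|\sigma|\ge2R\}$, $k_N$ is constant. There $|\xi|^{3/2}$ is an affine function of $x$, comparable to $|\sigma|/\eta$, and $\rho$ is proportional to its sixth root. The claims follow again.

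Now set $y_\pm=\rho\,\mathcal W_\pm(\xi)$. From $\xi'=-\rho^{-2}$ and $\xi\xi'^2=-k_N^2$ we obtain
\begin{equation}\label{quasi}
y_\pm'-\gamma y_\pm=-\rho^{-1}\mathcal W_\pm'(\xi),\qquad(y_\pm'-\gamma y_\pm)'=-k_N^2y_\pm-\gamma(y_\pm'-\gamma y_\pm).
\end{equation}
Therefore, for any $\beta$ such that $\gamma-\beta$ is $\mathcal C^1$, the vectors $Y_\pm$ solve the system with
\[
\zeta=(\gamma-\beta)'+\gamma^2-\beta^2.
\]
Under \eqref{C3}, take $\beta=0$. Then $|\zeta|\le C\eta^2/(1+\sigma^2)$. As $\ell\le1+|\sigma|^{-1/2}$ and $\mathrm dx=\mathrm d\sigma/\eta$, we get \eqref{small} with $\eps=\eta$. Otherwise, take $\beta=\gamma\,\chi(\eta^{-2/3}\sigma)$, where $\chi$ is a fixed smooth cutoff equal to $1$ near $0$. Then $\int|\beta|\le C\eta^{2/3}$ and
\[
|\zeta|\le\frac{C\eta^2}{(\eta^{2/3}+|\sigma|)(1+|\sigma|)},
\]
which gives \eqref{small} with $\eps=\eta^{2/3}$.

Finally, we use the first identity of \eqref{quasi}. With the Wronskian of the Airy functions, it gives (a). With \eqref{airy1}, \eqref{rho} and $\eta\ell\le C$, it gives $|Y_\pm|_x\le Ce(\xi(x))^{\pm1}$. This proves (c), because $\xi$ decreases, and also (b) at $-\infty$. At $+\infty$, (b) follows from \eqref{airy2}.
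\end{proof}

\begin{lem}\label{ode}
Let $n\le N$, and let $F_0,F_1\in\tL^2(\R)$ have compact support. The equation $-(w'-F_1)'-k_n^2w=F_0$ has a unique outgoing solution, and
\begin{equation}\label{ode1}
|w|+|w'-F_1|\le C\ell^{1/2}\int_\R\ell^{1/2}(|F_0|+|F_1|).
\end{equation}
If $F_1=0$ and $w^\app=\int_\R G_n^\app(\cdot,s)F_0(s)\dd s$, then
\begin{equation}\label{ode2}
|w-w^\app|+|(w-w^\app)'|\le C\eps\,\ell^{1/2}\int_\R\ell^{1/2}|F_0|.
\end{equation}
\end{lem}

\begin{proof}
Let $w$ be an outgoing solution. The vector $Y=(w,w'-F_1)$ is continuous, and it is bounded by \eqref{tail}. It solves
\[
Y'=(A+P)Y+\Phi,\qquad\Phi=(F_1,-F_0)-PY.
\]
As $A+P$ has zero trace, $[Y_\pm,Y]'=[Y_\pm,\Phi]$. By (b), $[Y_\pm,Y]\to0$ at $\pm\infty$. By (a), $Y=[Y_-,Y]Y_+-[Y_+,Y]Y_-$. Hence
\begin{equation}\label{voc}
Y(x)=Y_+(x)\int_{-\infty}^x[Y_-,\Phi]+Y_-(x)\int_x^{\infty}[Y_+,\Phi].
\end{equation}
Using (c) and \eqref{small}, we get
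\[
\sup_x|Y|_x\le C\int_\R|\Phi|_s\dd s\le C\int_\R\ell^{1/2}(|F_0|+|F_1|)+C\eps\sup_x|Y|_x .
\]
The last term is absorbed for $\eta$ small. This proves \eqref{ode1} and uniqueness. Existence follows, since being outgoing imposes two linear conditions on a two-dimensional affine space of solutions.

If $F_1=0$, the term $(0,-F_0)$ of $\Phi$ contributes $(w^\app,(w^\app)'-\beta w^\app)$ to \eqref{voc}. The term $-PY$ contributes at most $C\eps\sup_x|Y|_x$ in the norm $|\cdot|_x$. Since $|\beta|\le C\eps$, this gives \eqref{ode2}.
\end{proof}

Let $K=(-r-3,r+3)$ and $\Lambda(J)=\int_J\ell$. The definition of $\ell$ gives
\begin{equation}\label{Lam}
\Lambda(I)\le C/\eta,\qquad\Lambda(K)\le C\ell(0).
\end{equation}

\begin{prop}\label{res}
Let $J$, $J'$ be bounded intervals of length at least $1$, and let $F$ be a bounded linear form on $\tH^1(\Omega_{J'})$. There is a unique outgoing $\cR F\in\tH^1_\loc$ such that $B_0(\cR F,\cdot)=F$, and
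\begin{equation}\label{res1}
\|\cR F\|_J\le C\sqrt{\Lambda(J)\Lambda(J')}\,\|F\|_{J'}^*,
\end{equation}
with $C$ independent of $J$ and $J'$. Moreover, $v=\cR L_0$ satisfies
\begin{equation}\label{res2}
\|v-u^\app\|_K\le C\eps\,\ell(0)\|g\|.
\end{equation}
\end{prop}

\begin{proof}
\emph{The modes $n\le N$.} By the Riesz theorem, $F(w\ph_n)=\int_{J'}(F_0w+F_1w')$ with $\|F_0\|_{\tL^2}+\|F_1\|_{\tL^2}\le C\|F\|_{J'}^*$. For $F=L_0$ we can take $F_0=g_n$ and $F_1=0$. For these modes, all the claims follow from Lemma \ref{ode} and the Cauchy--Schwarz inequality.

\emph{The modes $n>N$.} By \eqref{gap}, $B_0$ is coercive on the subspace of $\tH^1(\Omega)$ formed by these modes. By \eqref{tail}, their sum is outgoing if and only if it lies in $\tH^1(\Omega)$. The Lax--Milgram theorem gives a unique solution, of norm at most $C\|F\|_{J'}^*$. This completes the proof of \eqref{res1}.

The functions $\rho_n\exp(\pm\int_0^x|k_n|)$ solve $w''=(\zeta_n-k_n^2)w$, where $\zeta_n=\rho_n''/\rho_n$. By \eqref{gap}, $|\zeta_n|\le C\eta^2$ uniformly in $n$. Thus $u_n^\app\in\tH^2(\R)$ solves $-w''+(\zeta_n-k_n^2)w=g_n$. For $\eta$ small, these equations are still uniformly coercive. Applied to the partial sums of $\sum_{n>N}u_n^\app\ph_n$, coercivity shows that this orthogonal series converges in $\tH^1(\Omega)$, with norm at most $C\|g\|$. The differences $v_n-u_n^\app$ solve the decoupled equations with sources $\zeta_nu_n^\app$. Their sum over $n>N$ therefore has norm at most $C\eta^2\|g\|$.
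\end{proof}

\subsection{Proof of Theorem \ref{th1} (ii)}

By Lemma \ref{dec}, $B_0(U,\cdot)=L-E(U,\cdot)$, where $L(Z)=h(0)^{-1}\int_\R h\langle g,z\rangle$. We first check that the change of variables has little effect near the sources:
\begin{equation}\label{near}
\|u-U\|_{\tH^1(\Omega_r)}\le C\eta\|u\|_{\tH^2(\Omega_{r+1})},\qquad\|L-L_0\|_K^*\le C\eta\|g\|.
\end{equation}
On $\Omega_K$, the quantities $\mu-1$, $\mu'$ and $DS^{\pm1}-\mathrm{Id}$ are $\cO(\eta)$. The maps $S^{\pm1}$ move points horizontally by $\cO(\eta)$. Integrating along horizontal segments, we get, for $d>0$ and $W\in\tH^1(\Omega_{d+1})$,
\begin{equation}\label{shift}
\|W\circ S^{\pm1}-W\|_{\tL^2(\Omega_d)}\le C\eta\|W_x\|_{\tL^2(\Omega_{d+1})}.
\end{equation}
Since $U=\mu^{-1}(u\circ S^{-1})$, the first bound in \eqref{near} follows from \eqref{shift} applied to $u$ and $\nabla u$.

For the second bound, choose $\hat b\in\tH^1(\Omega)$ with traces $b_\tp$ at $y=1$ and $-b_\bt$ at $y=0$, vanishing for $|x|\ge r+1$, and of norm at most $C\|g\|$. Then $\langle g,z\rangle=\int_0^1[(f+\hat b_y)z+\hat bz_y]\dd y$. Changing variables in the last term gives
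\[
L(Z)=\int_\Omega\big[(f+\hat b_y)(Z\circ S)+(\hat b\circ S^{-1})Z_y\big]+\cO(\eta)\|g\|\|Z\|_K .
\]
The same integral with $S$ replaced by the identity is $L_0(Z)$. Applying \eqref{shift} to $Z$ and $\hat b$ completes the proof of \eqref{near}.

We can now conclude. We have
\[
U=\cR L-\cR E(U,\cdot),\qquad\|E(U,\cdot)\|_I^*\le C\eta^2\|U\|_I .
\]
By \eqref{res1} with $J=I$, and \eqref{Lam},
\[
\|U\|_I\le C\sqrt{\ell(0)/\eta}\,\|g\|+C\eta\|U\|_I .
\]
The last term is absorbed for $\eta$ small. Then \eqref{res1} with $J=K$ gives
\[
\|U-v\|_K\le C\ell(0)\|L-L_0\|_K^*+C\sqrt{\ell(0)/\eta}\;\eta^2\|U\|_I\le C\eta\,\ell(0)\|g\|.
\]
It also gives $\|v\|_K\le C\ell(0)\|g\|$. The same bound therefore holds for $\|U\|_K$, and by \eqref{reg} for $\|u\|_{\tH^2(\Omega_{r+1})}$. Now \eqref{near} yields \eqref{est1}, and \eqref{res2} yields \eqref{est2}. Finally, $|x^\star|\ge\theta/\eta$ implies $\ell(0)\le1+\theta^{-1/2}$, which proves \eqref{claim}.\qed

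\section{Counterexamples to the uniform estimate}

Each of the three differences between \eqref{est2} and assertion (B) is forced by an example.

\begin{theorem}\label{th2}
Let $k=\pi$, $h_{\min}=3/4$, $h_{\max}=5/4$ and $r=2$, and fix $R$ large enough. There are smooth increasing profiles and nonzero sources which satisfy Assumption \ref{as}, with a simple resonant point, and have the following behaviors.
\begin{itemize}
\item[\textup{(a)}] With $\theta=1/8$, condition \eqref{C3} and $x^\star=0$, one has $\|u-u^\app\|_{\tL^2(\Omega_r)}\ge c\eta^{2/3}\|g\|$ as $\eta\to0$.
\item[\textup{(b)}] With a fixed small $\eta$ and a fixed source, $\|u-u^\app\|_{\tL^2(\Omega_r)}\to\infty$ as $h'(x^\star)\to0$.
\item[\textup{(c)}] With $\theta=1/8$ and $x^\star=-1/\eta$, but without \eqref{C3}, one has $\|u-u^\app\|_{\tL^2(\Omega_r)}\ge c\eta^{2/3}\|g\|$ as $\eta\to0$.
\end{itemize}
In \textup{(a)} and \textup{(c)}, the order of \eqref{est2} is attained.
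\end{theorem}

\begin{proof}
Here $N=1$ and the resonant width is $1$. We fix two smooth nondecreasing shapes $\mathsf h_0$, $\mathsf h_1$, equal to $3/4$ for $\sigma\le2-R$ and to $5/4$ for $\sigma\ge R-2$, whose first two derivatives are bounded by $1/2$. We require that $\mathsf h_1'>0$ on $(2-R,R-2)$, and that $\mathsf h_0=1$ and $\mathsf h_1=1+\sigma/8$ on $[-1,1]$. Let $\mathsf h_t=(1-t)\mathsf h_0+t\mathsf h_1$. The boundary sources are zero throughout.

For $h(x)=\mathsf h_t(\eta x)$ with $t\in(0,1]$, we have $h=1+\alpha x$ on $[-2,2]$, where $\alpha=t\eta/8$. On this interval $k_1^2=2\pi^2\alpha x(1+\cO(\alpha))$. Hence $\xi=\cO(\alpha^{1/3})$ and $\rho_1^2\sim(2\pi^2\alpha)^{-1/3}$ as $\alpha\to0$. Uniformly on $[-2,2]^2$, we get
\begin{equation}\label{big}
G_1^\app(x,s)=c_0\alpha^{-1/3}(1+o(1)),\qquad c_0=(2\pi^2)^{-1/3}\mathcal W_-(0)\mathcal W_+(0)\ne0 .
\end{equation}

(a) The approximation violates reciprocity. Take $t=1$. Let $u^\pm$ be the solutions for $f^-=\mathbf 1_{(-1,0)}(x)\ph_1(y)$ and $f^+=\mathbf 1_{(0,1)}(x)\ph_1(y)$. Since $B_X$ is symmetric,
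\[
\int_\Omega h\,(u^-f^+-u^+f^-)=0 .
\]
If we replace $u^\pm$ by their approximations, this integral becomes
\[
\int_0^1\!\!\int_{-1}^0G_1^\app(x,s)\,\alpha(x-s)\dd s\dd x=c_0\alpha^{2/3}(1+o(1)).
\]
One of the two errors is therefore at least $c\eta^{2/3}$.

(b) Fix $\eta<\min(\eta_0,1/2)$ and the source $f^+$, and let $t\to0$. The form $B_X$ depends continuously on $t\in[0,1]$, and it is invertible at $t=0$ by Theorem \ref{th1} (i). So $u$ remains bounded in $\tH^1(\Omega_r)$. By \eqref{big}, $\|u^\app\|_{\tL^2(\Omega_r)}\to\infty$.

(c) We add a small bump that the approximation does not see. Let $h(x)=\mathsf h_1(\eta x+1)$, so that $x^\star=-1/\eta$, and let
\[
\hat h(x)=h(x)+\eta^{4/3}\omega\big(\eta^{1/3}(x-x^\star)\big).
\]
Here $\omega\ge0$ is a fixed nonzero smooth function supported in $(-2,-1)$, with $|\omega''|\le1/4$. For $\eta$ small, both profiles satisfy Assumption \ref{as}, with the same $x^\star$ and $\theta=1/8$. The profile $h$ also satisfies \eqref{C3}.

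Let $y_\pm$ be the functions of Lemma \ref{model} for $h$ and $n=1$. By \eqref{airy2}, $|y_+|\asymp1$ on $[-2,2]$. We take $f=\mathbf 1_{(-1,1)}\overline{y_+}\,\ph_1$ and set $c_1=\int_{-1}^1|y_+|^2\asymp1$. The two profiles agree on $[x^\star,\infty)$, so they give the same $u^\app$ on $\Omega_r$.

Let $w\ph_1$ and $\hat w\ph_1$ be the two solutions of \eqref{H0}. The difference $\hat w-w$ solves the equation of Lemma \ref{ode} for $h$, with
\[
F_1=0,\qquad F_0=\kappa\hat w,\qquad\kappa=\pi^2(h^{-2}-\hat h^{-2})\ge0 .
\]
On $\supp\kappa$ we have $\xi\asymp1$. Since $\Ai>0$ on $[0,\infty)$, it follows that $y_-^2\asymp\ell\asymp\eta^{-1/3}$ there. Hence
\[
\int\kappa y_-^2\asymp\int\kappa\ell\asymp\eta^{2/3}.
\]
Estimate \eqref{ode1} gives first $|\hat w|\le C\ell^{1/2}$, and then $|\hat w-w|\le C\eta^{2/3}\ell^{1/2}$. With \eqref{ode2} for $w$, this shows that $\hat w=c_1y_-+\cO(\eta^{2/3}\ell^{1/2})$ on $\supp\kappa$. Applying \eqref{ode2} to $\hat w-w$, we obtain
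\[
(\hat w-w)(x)=c_1y_+(x)\int\kappa y_-^2+\cO(\eta^{4/3})\quad\text{for }|x|\le2 .
\]
Thus $\|\hat w-w\|_{\tL^2(-2,2)}\ge c\eta^{2/3}$. On $\Omega_r$, $w\ph_1$ is within $C\eta$ of $u^\app$ by \eqref{res2}, and $\hat w\ph_1$ is within $C\eta$ of the exact solution for $\hat h$ by \eqref{est1}. The error for $\hat h$ is therefore at least $c\eta^{2/3}$.
\end{proof}

\section{Conclusion}

Once the cross-sections are bent to meet the wall almost orthogonally, the Helmholtz problem is an $\cO(\eta^2)$ perturbation of a family of independent ordinary differential equations. One weighted energy identity then proves the well-posedness asserted in \cite{BNSV}, and one variation of constants formula controls the modal approximation. The error is $\cO(\eta)$ for a regular resonant point far from the sources, but not uniformly over the class considered in \cite{BNSV}. We have not treated the non-monotone profiles of \cite[section 4]{BNSV}, which lie outside the scope of that paper's main theorem.

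\end{document}
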